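# Global weak solutions of multidimensional swarming hydrodynamics without viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global weak solutions of the compressible Euler equations with strongly singular alignment and attraction–repulsion. The result holds in every dimension, for arbitrary finite-energy data, including vacuum. There is no viscosity; we require that either the friction or the alignment be superlinear at large speeds. Without self-propulsion, the solutions align and approach steady states. We also construct large-data global weak solutions of the planar pressureless fractional Euler-alignment system of order $0<\alpha<1$, with linear alignment and no friction, as mean-field limits of Cucker–Smale particles.

## 1. Introduction

Let $q\ge2$ and $A(v)=|v|^{q-2}v$, and write $\delta f=f(x)-f(y)$. We study

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
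&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla\rho^\gamma
=-\rho\int\phi(x-y)A(\delta u)\rho(y)\,dy-\rho\nabla W*\rho-\rho g(u).
\end{aligned}\tag{1}
$$

The case $q=2$ is Cucker–Smale alignment, and $q>2$ is the nonlinear alignment of [T]. The potential $W$ models attraction and repulsion, and $g$ models friction and self-propulsion. The weight $\phi$ is *strongly singular*, meaning non-integrable at $0$. The model case is $\phi(z)=|z|^{-d-\alpha}$.

### Known results

Our starting point is the paper of Chaudhuri, Choi, Tse and Zatorska [CCTZ]. They construct weak solutions and study their long-time behaviour for $d=1$, with a locally integrable $\phi$ and an added viscosity $\partial_x(\gamma\rho^\gamma\partial_xu)$. For $d\ge2$ the following is known.

*With pressure.* For strongly singular $\phi$, global solutions exist for small perturbations of constant states; see [CTT], and [CJ] for the current state of that theory. Large-data results give measure-valued solutions [CKW], add a viscosity [CWZ], or use convex integration with integrable kernels [CFGS, TMB].

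*Without pressure.* Global solutions are known for small data [DMPW], for unidirectional flows [TX], and for bounded kernels with large coupling [CCT]. For general data and $\phi=|z|^{-\beta}$, the best results are those of Fabisiak–Peszek [FP] and Choi–Fabisiak–Peszek [CFP]. They need $d\le\beta\le q$, and at $\beta=q$ they assume that the limit density has no atoms. For linear alignment this leaves only the conditional endpoint $d=\beta=2$. Well-posedness for $q=2$, including existence, is called in [CFP] "one of the principal unsolved problems in alignment dynamics".

### New results

Put

$$\mathcal A(\psi)=\frac12\iint_{x\ne y}\phi(x-y)A(\delta u)\cdot\delta\psi\,d\rho\,d\rho,\qquad D=\mathcal A(u).$$

A *weak solution* satisfies the equations and the initial conditions in the sense of distributions. The two nonlocal forces act on a test field $\psi$ as $-\mathcal A(\psi)$ and $-\frac12\iint\nabla W(x-y)\cdot\delta\psi\,d\rho\,d\rho$. These integrals must converge absolutely in space-time. No defect measure is allowed.

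We first work on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, identifying $z\in\mathbb T^d$ with a point of $[-\frac12,\frac12)^d$. We assume:

**(H1)** $\phi\in C(\mathbb T^d\setminus\{0\})$ and $W\in C^1(\mathbb T^d\setminus\{0\})$ are even, $W$ is bounded below, and for some $\theta\in(0,d)$ and $c>0$,
$$\phi(z)\ge c|z|^{-d},\qquad |z|^q\phi(z)+|W(z)|+|z||\nabla W(z)|\le C|z|^{\theta-d}.$$

**(H2)** $\gamma>2d/(d+\theta)$.

**(H3)** $g$ is locally Lipschitz, and for some $r>2$ and $b\ge0$,
$$|g(v)|\le C(1+|v|^{r-1}),\qquad v\cdot g(v)\ge b|v|^r-C.$$
Either $b>0$, or $r=q$.

The free energy and the total energy are
$$\mathcal F(\rho)=\int\frac{\rho^\gamma}{\gamma-1}+\frac12\int\rho\,W*\rho,\qquad E=\frac12\int\rho|u|^2+\mathcal F(\rho).$$
Let $\mathcal S$ be the set of probability densities $\rho\in L^\gamma$ with $\nabla\rho^\gamma+\rho\nabla W*\rho=0$.

**Theorem 1.** *Let $d\ge1$ and assume (H1)–(H3). Let $\rho_0\in L^\gamma$ be a probability density, and let $\sqrt{\rho_0}u_0\in L^2$.*

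*(a) System (1) has a global weak solution. For some $s>1$, the functions $\rho^{\gamma s}$ and $\rho|u|^r$ are integrable on every $Q_T=(0,T)\times\mathbb T^d$. For all $t_0<t$ outside a null set not containing $0$,*
$$E(t)+\int_{t_0}^t\Big(D+\int\rho\,u\cdot g(u)\Big)\le E(t_0).\tag{2}$$

*(b) Suppose either that $g=0$, and put $\bar u=\int\rho_0u_0$, or that $v\cdot g(v)\ge c\min(|v|^2,|v|^r)$, and put $\bar u=0$. Then, as $t\to\infty$ outside a null set,*
$$\int\rho|u-\bar u|^2\to0,\qquad \operatorname{dist}_{L^\gamma}(\rho(t),\mathcal S)\to0.$$
*In particular, $\rho(t)\to1$ in $L^\gamma$ if $W=0$.*

For $\phi\asymp|z|^{-d-\alpha}$ with $0\le\alpha<q$ and smooth $W$, the condition on the pressure is
$$\gamma>\max\Big\{1,\frac{2d}{d+q-\alpha}\Big\}.$$
This threshold is always below $2$. For $q=2$, Coulomb repulsion is allowed in the same range. Hypothesis (H3) covers:

- linear alignment with the standard self-propulsion and friction $g(v)=(b|v|^2-a)v$, $b>0$;
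- linear alignment with a friction that vanishes below an arbitrarily large speed;
- every $q>2$, with no friction or with linear damping.

The second theorem concerns the pure alignment system on $\mathbb R^d$,
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)=-\rho\int\frac{A(\delta u)}{|x-y|^\beta}\,d\rho(y),\tag{3}$$
and the particle system
$$\dot x_i=v_i,\qquad \dot v_i=-\frac1N\sum_{j\ne i}\frac{A(v_i-v_j)}{|x_i-x_j|^\beta}.\tag{4}$$
Let $I(\rho)=\iint|x-y|^{q-\beta}d\rho\,d\rho$. For empirical measures we omit the diagonal.

**Theorem 2.** *Let $\beta\ge d$ and $q<\beta<q+1$. Let $\rho_0$ be a compactly supported probability measure with $I(\rho_0)<\infty$, and let $u_0\in L^\infty(\rho_0)$. Then (3) has a global weak solution with $u$ bounded, $I(\rho(t))$ locally bounded, and*
$$\frac12\int|u|^2d\rho(t)+\int_0^tD\le\frac12\int|u_0|^2d\rho_0.$$

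*Moreover, take any initial data for (4) whose positions, velocities and values of $I$ are bounded uniformly in $N$, and whose phase-space empirical measures converge to $(\mathrm{id},u_0)_\#\rho_0$. Then the empirical densities and momenta converge, along a subsequence, to such a solution.*

Taking $d=q=2$ solves the existence problem for the planar fractional Euler-alignment system with $\phi=|z|^{-2-\alpha}$, $0<\alpha<1$. Every bounded, compactly supported initial density is admissible.

The proof of Theorem 1 uses the following estimate, which is of independent interest.

**Theorem 3.** *Let $\gamma>1$, $1<s<\infty$ and $\omega=2\gamma/(\gamma+1)$. Let $\rho\ge0$ and $p=\rho^\gamma\in L^s(Q_T)$ satisfy*
$$\partial_t\rho+\operatorname{div}j=0,\qquad\partial_tm+\nabla p=\operatorname{div}B+f\tag{5}$$
*in distributions. Put $e=|j|^\omega+|m|^\omega+|B|+|f|$. Then*
$$\|p\|_s\le C(d,\gamma,s,T)\big(1+\|p\|_1^3+\|e\|_s\big).$$

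**What is not proved.** We do not prove uniqueness. Theorem 1 excludes the combination $q=2$, $g=0$, where we cannot rule out concentration of kinetic energy in vacuum. For $q=2$, Theorem 2 does not reach $d=2$, $\alpha\ge1$, or $d\ge3$.

**Method.** The alignment controls less than one derivative of $u$, and nothing in vacuum. So we cannot renormalize the continuity equation, and the Bresch–Desjardins estimate of [CCTZ] is unavailable. Instead we observe that compactness of $u$ stops the pressure from oscillating in $x$, while the continuity equation stops the density from oscillating in $t$ alone. A martingale argument turns these two facts into compactness of $\rho$, even when $\rho p$ is not integrable.

Throughout, $s'=s/(s-1)$.

## 2. Compactness of the density

We use the following theorem of Lee, Müller and Müller. Give $\mathbb R^{1+d}$ coordinates $x_0,\dots,x_d$, and let $R_i=\partial_i(-\Delta)^{-1/2}$. For $\iota\in\{0,1\}^{1+d}\setminus\{0\}$, the Haar function of type $\iota$ on a dyadic cube $\prod I_i$ is the product of the one-dimensional Haar functions $h_{I_i}(x_i)$ for $\iota_i=1$ and the indicators $1_{I_i}(x_i)$ for $\iota_i=0$. Let $P^\iota$ be the projection onto the span of all Haar functions of type $\iota$. These projections are bounded on $L^s$ and sum to the identity. By [LMM, Theorem 1.1], for $1<s\le2$,
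$$\|P^\iota F\|_s\le C\|F\|_s^{1/s}\|R_iF\|_s^{1/s'}\qquad\text{whenever }\iota_i=1.\tag{6}$$
The idea of combining such estimates with separate convexity is due to S. Müller [M].

**Lemma 4.** *Let $\Omega\subset\mathbb R^{1+d}$ be bounded and open, $\gamma>1$ and $1<s\le2$. Let $\rho_n\ge0$, with $p_n=\rho_n^\gamma$ bounded in $L^s(\Omega)$. Assume:*

1. *$\partial_t\rho_n+\operatorname{div}j_n=0$, with $j_n$ bounded in $L^s$.*
2. *For every $\varepsilon>0$ one can write $\nabla p_n=\partial_ta_n+\operatorname{div}B_n+f_n$, with $(f_n)$ bounded in $L^s$ and $\limsup_n(\|a_n\|_s+\|B_n\|_s)\le\varepsilon$.*

*Then $(\rho_n)$ is relatively compact in $L^\gamma(\Omega)$.*

*Proof.* Pass to a subsequence with $\rho_n\rightharpoonup\rho$, $p_n\rightharpoonup\pi$ and $j_n\rightharpoonup j$ in $L^s$. It suffices to prove $\pi\le\rho^\gamma$. Indeed, this gives $\limsup\|\rho_n\|_\gamma\le\|\rho\|_\gamma$, and $L^\gamma$ is uniformly convex.

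**Step 1: Haar projections.** Fix a dyadic cube $O\Subset\Omega$ and $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $O$. Put
$$F_n=\chi(\rho_n-\rho),\qquad G_n=\chi(p_n-\pi).$$
Let $\Lambda\ge1$ be a power of $2$. We take Riesz transforms and Haar functions in the coordinates $(x_0,x)=(\Lambda t,x)$, but keep the measure $dt\,dx$. This does not change the constant in (6).

By hypothesis 1,
$$\partial_0F_n=-\Lambda^{-1}\operatorname{div}\big(\chi(j_n-j)\big)+h_n,$$
where $h_n\rightharpoonup0$ in $L^s$, $h_n$ is supported in $\operatorname{supp}\chi$, and $\int h_n=0$. Hence $(-\Delta)^{-1/2}h_n\to0$ in $L^s(\mathbb R^{1+d})$. On bounded sets this follows from compactness of the Riesz potential. Near infinity the zero mean gives the uniform bound $C|(x_0,x)|^{-d-1}$. Thus $\limsup_n\|R_0F_n\|_s\le C/\Lambda$.

Apply the same argument to hypothesis 2, along subsequences on which $a_n,B_n,f_n$ converge weakly. It gives $\limsup_n\|R_iG_n\|_s\le C\Lambda\varepsilon$ for $i\ge1$ and every $\varepsilon$. So $R_iG_n\to0$ in $L^s$.

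Set $F_n'=\sum_{\iota_0=0}P^\iota F_n$ and $G_n'=P^{(1,0,\dots,0)}G_n$. By (6),
$$\limsup_n\|F_n-F_n'\|_s\le C\Lambda^{-1/s'},\qquad\|G_n-G_n'\|_s\to0.$$

Regard $O$ as a probability space. For large $k$, let $\mathbb E_k$ be averaging over its dyadic cubes of side $2^{-k}$ in the new coordinates. Define
$$X=\mathbb E_k\rho+F_n'-\mathbb E_kF_n',\qquad Y=\mathbb E_k\pi+G_n'-\mathbb E_kG_n'.$$
Then $\|Y\|_s\le C$. Since $F_n'$ and $G_n'$ are weakly null, we have on $O$
$$\limsup_k\limsup_n\|X-\rho_n\|_1\le C\Lambda^{-1/s'},\qquad\lim_k\limsup_n\|Y-p_n\|_1=0.\tag{7}$$

**Step 2: a stopped martingale.** Start from the cubes of side $2^{-k}$. Alternately bisect all cells in the variable $x_0$, and then in all of $x_1,\dots,x_d$. This defines a filtration $(\mathcal G_i)_{i\ge0}$. Let $X_i,Y_i$ be the conditional expectations of $X,Y$. By the choice of Haar types, only $Y_i$ changes in steps of the first kind, and only $X_i$ changes in steps of the second kind.

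For $a>0$, the function
$$\Phi(\xi,\eta)=(a-\xi)_+(\eta-a^\gamma)_+$$
is convex in each variable separately. Therefore $\Phi(X_i,Y_i)$ is a submartingale.

Let $Z_i=\mathbb E[\,|X-\rho_n|\mid\mathcal G_i]$, and let $\tau$ be the first $i$ with $Z_i>1$. Since $\rho_n\ge0$, we have $X_i\ge-Z_i$. Also $Z_i\le2^dZ_{i-1}$ and $X_0=\mathbb E_k\rho\ge0$. Hence $X_{i\wedge\tau}\ge-2^d$, and
$$\Phi(X_{i\wedge\tau},Y_{i\wedge\tau})\le(a+2^d)Y^*,\qquad Y^*=\sup_i|Y_i|.$$
Doob's inequalities give $\|Y^*\|_s\le C$ and $\mathbb P(\tau<\infty)\le\|X-\rho_n\|_1$.

On $\{\tau=\infty\}$ we have $|X-\rho_n|\le1$. Since $p_n>a^\gamma$ implies $\rho_n>a$, on this set
$$\Phi(X,Y)\le(a+1)|Y-p_n|+|X-\rho_n|\,p_n.$$
Optional stopping, dominated convergence and Hölder's inequality now give
$$\mathbb E\,\Phi(\mathbb E_k\rho,\mathbb E_k\pi)\le C\|Y-p_n\|_1+C\|X-\rho_n\|_1^{1/s'},$$
with $C$ independent of $n,k,\Lambda$.

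Let $n\to\infty$, then $k\to\infty$, then $\Lambda\to\infty$. By (7) and Fatou's lemma, $\Phi(\rho,\pi)=0$ a.e. on $O$. This holds for every rational $a>0$ and every $O$, so $\pi\le\rho^\gamma$. ∎

## 3. Proof of Theorem 3

We use a good-$\lambda$ argument in the style of Caffarelli–Peral [CP]. As in Kinnunen–Lewis [KL], the shape of the boxes depends on the level.

Define $\sigma\in(1,\min(s,2))$ by $1/\sigma=3/4+1/(4s)$, and let $K=2^{d+2}$.

**Claim.** *For each $\varepsilon>0$ there is $\eta_0>0$ with the following property. If (5) holds on $(0,1)^{1+d}$, with $\|p\|_\sigma^\sigma\le2^{d+1}$ and $\|e\|_\sigma\le\eta_0$, then $|\{p>K\}|\le\varepsilon$.*

Suppose not, and take counterexamples with $\|e_n\|_\sigma\to0$. By Lemma 4, a subsequence of $\rho_n$ converges in $L^\gamma$ to some $\rho$. The limit satisfies $\partial_t\rho=0$ and $\nabla\rho^\gamma=0$. So $p_n$ converges in $L^1$ to a constant that is at most $2^{d+1}$. This contradicts $|\{p_n>K\}|>\varepsilon$ and proves the Claim.

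Let $\lambda\ge\lambda_0:=C_T(1+\|p\|_\sigma^2)$, and put $M=\lceil\lambda^{(\gamma-1)/(2\gamma)}\rceil\le2\lambda^{1/2}$. Cut $Q_T$ into $M$ equal time slabs. If $C_T\ge1$ is large, the mean of $p^\sigma$ on each slab is at most $2\lambda^{1/2}T^{-1}\|p\|_\sigma^\sigma\le\lambda^\sigma$.

Perform the Calderón–Zygmund decomposition of the slabs, bisecting all sides at each step. We obtain disjoint boxes $Q$, with $p\le\lambda$ a.e. outside their union and
$$\lambda^\sigma|Q|<\int_Qp^\sigma\le2^{d+1}\lambda^\sigma|Q|.$$

Such a box has spatial side $\ell\le1$ and duration $\ell/\nu$, where $\nu=M/T$. Map it affinely onto the unit cube. The functions
$$\frac{\rho}{\lambda^{1/\gamma}},\quad\frac p\lambda,\quad\frac{j}{\nu\lambda^{1/\gamma}},\quad\frac{\nu m}\lambda,\quad\frac B\lambda,\quad\frac{\ell f}\lambda$$
again solve (5). Both $\nu\lambda^{1/\gamma}$ and $\lambda/\nu$ are comparable to $\lambda^{1/\omega}$. So the new $e$ is at most $Ce/\lambda$.

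By the Claim there is $\eta=\eta(\varepsilon)>0$ such that every selected box satisfies
$$|\{p>K\lambda\}\cap Q|\le\varepsilon|Q|\qquad\text{or}\qquad\int_Qe^\sigma>(\eta\lambda)^\sigma|Q|.$$
For any $F\ge0$, the inequality $\int_QF^\sigma>\mu^\sigma|Q|$ implies $|Q|\le2\mu^{-\sigma}\int_{Q\cap\{F>\mu/2\}}F^\sigma$. Summing over the boxes gives
$$|\{p>K\lambda\}|\le\frac{2\varepsilon}{\lambda^\sigma}\int_{p>\lambda/2}p^\sigma+\frac2{(\eta\lambda)^\sigma}\int_{e>\eta\lambda/2}e^\sigma.$$
Multiply by $\lambda^{s-1}$ and integrate over $\lambda>\lambda_0$:
$$\|p\|_s^s\le C\lambda_0^s+C\varepsilon\|p\|_s^s+C_\varepsilon\|e\|_s^s.$$
Choose $\varepsilon$ small and absorb the middle term. Finally, interpolation gives $\|p\|_\sigma^2\le\|p\|_1^{3/2}\|p\|_s^{1/2}$, and Young's inequality completes the proof. ∎

## 4. Compactness of the velocity

The next lemma is a sequential form of the monokineticity principle of [FP].

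**Lemma 5.** *Let $\rho_n(t)$, $0\le t\le T$, be probability measures on a fixed compact subset of $\mathbb T^d$ or $\mathbb R^d$. Suppose that $\rho_n$ and $m_n=\rho_nu_n$ are weakly continuous in $t$ and converge weakly as measures, uniformly in $t$. Let $\phi$ be continuous away from $0$, with $\phi\ge c|z|^{-d}$ on bounded sets. Assume that for some $r>2$,*
$$\int_0^T\Big(D_n+\int|u_n|^rd\rho_n\Big)dt\le C.$$
*Then for every $\varepsilon>0$ there is a smooth field $U$ with*
$$\limsup_n\int_0^T\!\!\int|u_n-U|^2d\rho_n\,dt\le\varepsilon^2.\tag{8}$$
*If $|u_n|\le V$, one can take $|U|\le V$.*

*Proof.* Write $\mu_n=\rho_n\,dt$, and let $\mu=\rho\,dt$ be the limit. The kernel $\phi_M=\min(\phi,M)$ is continuous and positive. Therefore
$$w_n=\phi_M*\rho_n,\qquad U_n=(\phi_M*m_n)/w_n$$
converge uniformly on the compact set to continuous functions $w^M$ and $U^M$. Jensen's inequality gives
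$$\int w_n|u_n-U_n|^qd\mu_n\le2\int_0^TD_n\le C.$$
The set $\{w^M\le L\}$ is closed. Hence, for all $\eta,L>0$,
$$\limsup_n\mu_n\{|u_n-U^M|>\eta\}\le\frac C{L\eta^q}+\mu\{w^M\le L\}.$$

By the differentiation theorem for measures, $\liminf_{\ell\to0}\ell^{-d}\rho(t)(B_\ell(x))>0$ for $\rho(t)$-a.e. $x$. Since $\phi\ge c|z|^{-d}$, it follows that $w^M\uparrow\infty$ $\mu$-a.e. as $M\to\infty$. Letting $M\to\infty$ and then $L\to\infty$, we get
$$\lim_M\limsup_n\mu_n\{|u_n-U^M|>\eta\}=0.$$

Let $\Pi_R$ be the projection onto the closed ball of radius $R$. Then
$$|u_n-\Pi_RU^M|\le|u_n|1_{|u_n|>R}+\min(2R,|u_n-U^M|).$$
Choose $R$ large using the $L^r$ bound, or take $R=V$ in the bounded case. Then choose $M$ large. Finally, approximate $\Pi_RU^M$ uniformly by a smooth field with values in the same ball. ∎

## 5. Proof of Theorem 1

### Step 1: approximate solutions

Let $P_n$ be the projection onto trigonometric polynomials of degree at most $n^2$ in each variable. By the theorems of M. Riesz and Jackson, for $1<s<\infty$,
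$$\|P_nF\|_s\le C\|F\|_s,\qquad\|F-P_nF\|_s\le Cn^{-2}\|\nabla F\|_s.$$

Let $W_n$ be an even mollification of $W$ at scale $n^{-1/(d+3)}$. The $W_n$ satisfy (H1) uniformly and converge to $W$ in $C^1$ away from $0$. Also $n^{-1}\|\Delta W_n\|_\infty\to0$.

Choose smooth positive probability densities $\rho_{0,n}\to\rho_0$ in $L^\gamma$, and fields $u_{0,n}=P_nu_{0,n}$ with $\sqrt{\rho_{0,n}}u_{0,n}\to\sqrt{\rho_0}u_0$ in $L^2$. We usually drop the index $n$ from the unknowns. Put
$$p=\rho^\gamma,\qquad J=n^{-1}\nabla\rho,\qquad j=\rho u-J,$$
$$\Gamma=\tfrac12\big[\phi(x-y)A(\delta u)+\nabla W_n(x-y)\big]\rho(x)\rho(y),\qquad\langle F,\psi\rangle=-\iint\Gamma\cdot\delta\psi.$$
We solve, for $u=P_nu$,
$$\partial_t\rho+\operatorname{div}j=0,\qquad P_n\big[\partial_t(\rho u)+\operatorname{div}(u\otimes j)+\nabla p-F+\rho g(u)+n^{-1}u\big]=0.\tag{9}$$
Here $\operatorname{div}(u\otimes j)$ has components $\operatorname{div}(u_ij)$.

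Local existence follows by the usual contraction argument for this scheme [FNP, §2]. Given $u$, the first equation is linear and parabolic. Its solution depends locally Lipschitz continuously on $u$, and
$$(\min\rho_{0,n})\,e^{-\int_0^t\|\operatorname{div}u\|_\infty}\le\rho\le(\max\rho_{0,n})\,e^{\int_0^t\|\operatorname{div}u\|_\infty}.\tag{10}$$
So the mass matrix $v\mapsto P_n(\rho v)$ is invertible. The other terms are locally Lipschitz, because $|z|^q\phi\in L^1$.

Testing with $u$ and using the first equation gives
$$\frac{dE_n}{dt}+D+\int\rho\,u\cdot g(u)+\frac1n\int\big(|u|^2+\gamma\rho^{\gamma-2}|\nabla\rho|^2\big)=\frac1n\int\rho\,\Delta W_n*\rho,\tag{11}$$
where $E_n$ is the energy with potential $W_n$. The right side tends to $0$ uniformly.

For fixed $n$, (11) bounds $u$ in $L^2$ in time, with values in a finite-dimensional space. Then (10) bounds $\rho$ above and below on finite time intervals, and the kinetic energy bounds $u$ pointwise in time. So the solution is global.

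### Step 2: uniform bounds

Fix $T$. From (11), (H3) and the lower bound on $W$,
$$\sup_{t\le T}\int(\rho^\gamma+\rho|u|^2)+\int_0^TD+\int_{Q_T}\big(\rho|u|^r+n^{-1}|u|^2+n\rho^{\gamma-2}|J|^2\big)\le C.\tag{12}$$
If $b=0$, then $r=q$, and the bound on $\rho|u|^r$ comes from Jensen's inequality $\int\rho\,|u-\int\rho u|^q\le CD$.

Choose $s_0\in(1,\gamma)$ close enough to $1$ for (a)–(d) below. The choice does not depend on $n$ or $T$. Put $s=2s_0/(s_0+1)$, so that $1<s<\min(s_0,\omega)$.

**(a) Local terms.** We have
$$\rho|u|^2=\rho^{1-2/r}(\rho|u|^r)^{2/r},\qquad\rho|g(u)|\le C\rho+C\rho^{1/r}(\rho|u|^r)^{1/r'}.\tag{13}$$
So both functions are bounded in $L^{s_0}(Q_T)$. Also $\rho u$ is bounded in $L^\infty_tL^\omega_x$, and $n^{-1}u\to0$ in $L^2$.

**(b) Nonlocal terms.** Let $k=|x-y|^{\theta-d}\rho(x)\rho(y)$. By Young's convolution inequality and the strict inequality in (H2), $k$ is bounded in $L^\infty_tL^a_{x,y}$ for some $a>1$. By (H1),
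$$|x-y||\Gamma|\le C\big(\phi|\delta u|^q\rho(x)\rho(y)\big)^{1/q'}k^{1/q}+Ck.\tag{14}$$
So $|x-y|\Gamma$ is bounded in $L^{s_0}(dt\,dx\,dy)$.

The fundamental theorem of calculus gives $F=\operatorname{div}S$, where
$$S(x)=\int_0^1\!\!\int_{\mathbb T^d}\Gamma\big(x+(1-\tau)z,\,x-\tau z\big)\otimes z\,dz\,d\tau.$$
Let $S^h$ be the same integral restricted to $|z|<h$. Since $\Gamma$ is antisymmetric, $F=\operatorname{div}S^h+F^h$ with $F^h=-2\int_{|x-y|\ge h}\Gamma\,dy$. By Jensen's and Hölder's inequalities,
$$\|S\|_s\le C,\qquad\|S^h\|_s\le Ch^{d(1/s-1/s_0)},\qquad\|F^h\|_s\le C/h.\tag{15}$$

**(c) The diffusive flux.** The first equation in (9) gives
$$\int\frac{|J|^2}\rho=\int u\cdot J-\frac1n\frac d{dt}\int\rho\log\rho.$$
By Cauchy–Schwarz and (12), $\int_{Q_T}|J|^2/\rho\le C$.

It follows that $J$ is bounded in $L^{\min(\gamma,2)}$, and hence in $L^{\omega s_0}$. For $\gamma\le2$, write $J=(\rho^{\gamma/2-1}J)\rho^{1-\gamma/2}$. For $\gamma\ge2$, use $1\le\rho^{-1}+\rho^{\gamma-2}$. The product $u\otimes J=\sqrt\rho u\otimes J/\sqrt\rho$ is bounded in $L^{s_0}$, since $\sqrt\rho u$ is bounded in a space better than $L^2$.

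Splitting at $\rho=\eta$ and at $|u|=R$ gives
$$\|J\|_1\le C\eta^{1/2}+C(\eta^{1-\gamma}/n)^{1/2},\qquad\|u\otimes J\|_1\le R\|J\|_1+CR^{1-r/2}.$$
So $J$ and $u\otimes J$ tend to $0$ in $L^1$, and by interpolation in $L^s$.

**(d) The projection error.** Let $v=\rho^{\gamma/2}$. Then $v$ is bounded in $L^\infty_tL^2_x$, and $\|\nabla v\|_2\le C\sqrt n$. The Gagliardo–Nirenberg inequality gives $\|v\|_{2+4/d}\le C\sqrt n$. Thus $\|\nabla p\|_{(d+2)/(d+1)}\le Cn$, and $\|p-P_np\|_{s_0}\le C/n$.

### Step 3: higher integrability of the pressure

Write the momentum equation as
$$\partial_tP_n(\rho u)+\nabla p=\operatorname{div}\big[P_n(S-u\otimes j)+(p-P_np)\mathrm{Id}\big]-P_n\big[\rho g(u)+n^{-1}u\big].$$
Note that $|\rho u|^\omega=p^{1/(\gamma+1)}(\rho|u|^2)^{\gamma/(\gamma+1)}$. Theorem 3 and Step 2 give
$$\|p\|_s\le C+C\big\||\rho u|^\omega\big\|_s\le C+C\|p\|_s^{1/(\gamma+1)}.$$
Hence $\|p\|_s\le C$, uniformly in $n$.

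### Step 4: strong convergence of the density

By (9) and Step 2, each Fourier coefficient of $\rho_n$ and of $\rho_nu_n$ is equicontinuous in time. Along a subsequence, $\rho_n$ and $\rho_nu_n$ therefore converge weakly, uniformly in $t$. Given $\varepsilon$, Lemma 5 provides a smooth $U$ satisfying (8).

The continuity equation gives $\partial_t(\rho U)+\operatorname{div}(U\otimes j)=\rho\partial_tU+(j\cdot\nabla)U$. Subtracting the projection of this identity from (9), we obtain
$$
\begin{aligned}
\nabla p={}&-\partial_tP_n[\rho(u-U)]+\operatorname{div}\big(P_n[S^h-(u-U)\otimes j]+(p-P_np)\mathrm{Id}\big)\\
&+P_n\big[F^h-\rho g(u)-n^{-1}u-\rho\partial_tU-(j\cdot\nabla)U\big].
\end{aligned}
$$
For fixed $U$ and $h$, the second line is bounded in $L^s$. By Hölder's inequality and the choice of $s$,
$$\|\rho(u-U)\|_s+\|(u-U)\otimes\rho u\|_s\le C\|\sqrt\rho(u-U)\|_2,$$
with $C$ independent of $U$. The terms $(u-U)\otimes J$ and $p-P_np$ tend to $0$ in $L^s$. By (15), $\|S^h\|_s\le\varepsilon$ for small $h$.

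The hypotheses of Lemma 4 hold on $(0,T)\times(0,1)^d$. So, along a subsequence, $\rho_n\to\rho$ in $L^\gamma(Q_T)$.

### Step 5: passage to the limit

For each smooth $U$ we now have $\sqrt{\rho_n}U\to\sqrt\rho U$ in $L^2$. By (8), $\sqrt{\rho_n}u_n$ is Cauchy in $L^2(Q_T)$. Its limit lies in the closure of the set of functions $\sqrt\rho U$, so it vanishes on $\{\rho=0\}$. We write it as $\sqrt\rho u$. Along a subsequence, $\rho_n\to\rho$ a.e., and $u_n\to u$ a.e. on $\{\rho>0\}$.

On $\{\rho(x)\rho(y)>0\}$, the functions $|x-y|\Gamma_n$ converge a.e. to the corresponding expression for $(\rho,u,W)$. They are bounded in $L^{s_0}$, so they converge in $L^1$ there. On the complement, $k_n\to0$ in $L^1$, so $|x-y|\Gamma_n\to0$ in $L^1$ by (14). In the same way, (13) gives $\rho_ng(u_n)\to\rho g(u)$ in $L^1$.

For a smooth test field $\psi$ we have $P_n\psi\to\psi$ in $C^1$. So every term in (9) passes to the limit, and $(\rho,u)$ is a weak solution with the given data.

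Moreover $E_n\to E$ in $L^1(0,T)$, hence a.e. along a subsequence, and $E_n(0)\to E(0)$. Integrate (11) in time and apply Fatou's lemma, using $u\cdot g(u)\ge-C$. This gives (2). A diagonal argument in $T$ proves (a).

### Step 6: long-time behaviour

Under the hypotheses of (b), $E$ is nonincreasing outside a null set and has a limit $E_\infty$. The functions $D$ and $\int\rho\,u\cdot g(u)$ are integrable on $(0,\infty)$. Enlarge the null set so that, outside it, $\rho$ and $\rho u$ agree with their weakly continuous representatives.

Let $t_n\to\infty$ outside this set, and put $(\rho_n,u_n)(t)=(\rho,u)(t_n+t)$. Then
$$\int_{Q_1}\rho_n|u_n-\bar u|^2\to0.$$
If $g=0$, this follows from conservation of momentum and $\int\rho|u-\bar u|^q\le CD$. Otherwise it follows from the lower bound on $v\cdot g(v)$.

The shifts satisfy (12) uniformly, without the two regularizing terms, and each has pressure in $L^s(Q_1)$. So Steps 2–5 apply with $P_n=\mathrm{Id}$, $J=0$, $W_n=W$, $U=\bar u$ and no term $n^{-1}u$. Along a subsequence, $\rho_n\to\rho_*$ in $L^\gamma(Q_1)$ and weakly in $L^\gamma$ at each time, and $(\rho_*,\bar u)$ solves (1).

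In both cases $g(\bar u)=0$. It follows that $\rho_*(t,x)=\rho_\infty(x-\bar ut)$ with $\rho_\infty\in\mathcal S$. Convergence of the energies in $L^1(0,1)$ gives $E_\infty=\frac12|\bar u|^2+\mathcal F(\rho_\infty)$. Since $E(t_n)\to E_\infty$,
$$\frac12\int\rho|u-\bar u|^2(t_n)+\mathcal F(\rho(t_n))\to\mathcal F(\rho_\infty).$$

We also have $\rho(t_n)\rightharpoonup\rho_\infty$ in $L^\gamma$. The interaction energy converges along this sequence, because $W$ is continuous away from $0$ and $k$ is uniformly integrable. By lower semicontinuity of the norm, the first term above tends to $0$ and $\|\rho(t_n)\|_\gamma\to\|\rho_\infty\|_\gamma$. So $\rho(t_n)\to\rho_\infty$ in $L^\gamma$. The sequence $t_n$ was arbitrary, which proves (b). ∎

## 6. Proof of Theorem 2

Particle data with the stated properties exist. Sample $x_i(0)$ independently from $\rho_0$, put $v_i(0)=u_0(x_i(0))$, and use the strong laws of large numbers for empirical measures and for U-statistics.

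Fix such data, with $|v_i(0)|\le V$ and $V\ge1$. Write $\phi=|z|^{-\beta}$, $\rho_N=\frac1N\sum\delta_{x_i}$ and $u_N(x_i)=v_i$.

### Step 1: bounds and reduction

The maximal speed does not increase, and $\frac d{dt}\frac12\int|u_N|^2d\rho_N=-D_N$. As in [CCMP], Hölder's inequality gives
$$\Big|\frac d{dt}I(\rho_N)\Big|\le CI(\rho_N)^{1/q'}D_N^{1/q}.$$
So $I(\rho_N)\le C$ on each interval $[0,T]$, uniformly in $N$. In particular there are no collisions, and (4) has a global solution.

For any set $\mathcal P$ of pairs, Hölder's inequality also gives
$$\iint_{\mathcal P}\phi|A(\delta u_N)||\delta\psi|\,d\rho_Nd\rho_N\le CD_N^{1/q'}\Big(\iint_{\mathcal P}\phi|\delta\psi|^qd\rho_Nd\rho_N\Big)^{1/q}.\tag{16}$$
Thus $\rho_N$ and $\rho_Nu_N$ are equicontinuous in time against Lipschitz test functions. Along a subsequence they converge weakly, locally uniformly in time, to $\rho$ and $\rho u$ with $|u|\le V$. By lower semicontinuity, $I(\rho(t))\le C$ on $[0,T]$.

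Let $\chi_h$ be continuous, with $1_{|z|\le h/2}\le\chi_h\le1_{|z|<h}$. Split $\mathcal A=\mathcal A^{<h}+\mathcal A^{>h}$ according to $\phi=\chi_h\phi+(1-\chi_h)\phi$. Fix $\psi\in C_c^\infty([0,T)\times\mathbb R^d)$.

Take $U$ from Lemma 5. Lower semicontinuity of total variation gives $\int_0^T\!\int|u-U|\,d\rho\,dt\le C\varepsilon$. Consider the convective term, the term $\mathcal A_N^{>h}(\psi)$, and the dissipation $\mathcal A_N^{>h}(u_N)$. Their integrands are continuous in position and Lipschitz in the bounded velocities. Replacing $u_N$ and $u$ by $U$, we see that their time integrals converge to the expected limits.

The energy inequality follows, by lower semicontinuity of the kinetic energy and by letting $h\to0$. By (16) for the limit, $\int_0^T\mathcal A(\psi)\,dt$ converges absolutely. It remains to prove
$$\lim_{h\to0}\limsup_N\Big|\int_0^T\mathcal A_N^{<h}(\psi)\,dt\Big|=0.\tag{17}$$
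The bound on $I$ does not give (17), because its integrand may concentrate on the diagonal. We deal with this by flattening the test function where particles cluster.

### Step 2: a flattening map

**Lemma 6.** *For all $N$ and $L\ge1$ there is a map $Y:[0,T]\times\mathbb R^d\to\mathbb R^d$ with $\operatorname{Lip}_{t,x}Y\le C$ and $|Y(t,x)-x|\le C/L$, such that for all $t$ and $h$,*
$$\iint_{0<|x-y|<h}\phi\,|\delta Y|^qd\rho_Nd\rho_N\le CLh^{q+1-\beta}.$$
*The constant $C$ does not depend on $N$, $L$, $h$ or $t$.*

*Proof.* Each component of $Y$ will depend only on $t$ and on the corresponding coordinate $\xi$ of $x$. Let $\xi_i(t)$ be that coordinate of $x_i(t)$, extended by constants outside $[0,T]$. Put $\lambda_t=\frac1N\sum\delta_{\xi_i(t)}$, and define the open set
$$G=\{(t,\xi):\ \lambda_t((\xi-\ell,\xi+\ell))>L\ell\ \text{ for some }\ell>0\}.$$
Let $G_t$ be its section at time $t$.

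Call $c:\mathbb R\to\mathbb R$ *admissible* if $\operatorname{Lip}c\le1/(2V)$. For such $c$, the function $\xi\mapsto\xi-\xi_i(c(\xi))$ increases with slope at least $\frac12$. So it has exactly one zero $z_i$, and $|\xi-\xi_i(c(\xi))|<\ell$ implies $|\xi-z_i|<2\ell$. The weak-type maximal inequality for the probability measure $\frac1N\sum\delta_{z_i}$ gives
$$|\{\xi:(c(\xi),\xi)\in G\}|\le C/L.$$

Following Alberti, Csörnyei and Preiss [ACP], define the width function
$$w(t,\xi)=\sup\Big\{\big|\{\eta<\xi_*:(c(\eta),\eta)\in G\}\big|-(\xi_*-\xi)\ :\ \xi_*\ge\xi,\ c\text{ admissible},\ c(\xi_*)=t\Big\}.$$
Then $0\le w\le C/L$. For $\xi<\xi'$ we claim
$$|[\xi,\xi']\cap G_t|\le w(t,\xi')-w(t,\xi)\le\xi'-\xi,\qquad|w(t,\xi)-w(t',\xi)|\le2V|t-t'|.$$

For the upper bound, a competitor at $\xi'$ is also a competitor at $\xi$, with value smaller by $\xi'-\xi$.

For the lower bound, take a competitor $(c,\xi_*)$ at $\xi$. If $\xi_*\ge\xi'$, it is a competitor at $\xi'$ with value larger by $\xi'-\xi$. If $\xi_*<\xi'$, continue $c$ by the constant $t$ beyond $\xi_*$ and move the endpoint to $\xi'$. The value increases by $(\xi_*-\xi)+|[\xi_*,\xi']\cap G_t|$.

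For the bound in time, continue $c$ linearly beyond $\xi_*$ so that it reaches $t'$ after a length $2V|t-t'|$. This proves the claim.

Define the component of $Y$ as $\tilde Y=\xi-w$. It has the required Lipschitz and uniform bounds, and
$$0\le\tilde Y(t,\xi')-\tilde Y(t,\xi)\le|[\xi,\xi']\setminus G_t|.$$
For a pair with $\ell/2\le|x_i-x_j|<\ell$, this gives
$$\phi\,|\delta\tilde Y|^q\le C\ell^{q-1-\beta}\int_{\mathbb R\setminus G_t}1_{|\xi_i-\xi|<\ell}\,1_{|\xi_j-\xi|<\ell}\,d\xi.$$
Sum over these pairs and divide by $N^2$. The result is at most
$$C\ell^{q-1-\beta}\int_{\mathbb R\setminus G_t}\lambda_t((\xi-\ell,\xi+\ell))^2d\xi\le C\ell^{q-1-\beta}\cdot L\ell\cdot2\ell.$$
Now sum over $\ell=2^{-k}h$, $k\ge0$. The series converges because $\beta<q+1$. ∎

### Step 3: proof of (17)

Put $\Psi(t,x)=\psi(t,Y(t,x))$ and $\zeta=\psi-\Psi$. Then $\operatorname{Lip}_{t,x}\zeta\le C$, $|\zeta|\le C/L$ and $\zeta(T)=0$. We have
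$$\mathcal A_N^{<h}(\psi)=\mathcal A_N^{<h}(\Psi)-\mathcal A_N^{>h}(\zeta)+\mathcal A_N(\zeta).$$

*First term.* By (16) and Lemma 6, its time integral is at most $C(Lh^{q+1-\beta})^{1/q}$ in absolute value.

*Second term.* We have $|\delta\zeta|\le C\min(|x-y|,1/L)$. Use (16) with the weight $1-\chi_h$, and then the weak convergence of $\rho_N$. This gives
$$\limsup_N\int_0^T|\mathcal A_N^{>h}(\zeta)|\le C\vartheta(L),\qquad\vartheta(L)^q=\int_0^T\!\!\iint\phi\min(|x-y|,1/L)^qd\rho\,d\rho\,dt.$$
The bound does not depend on $h$. Since $I(\rho(t))\le C$, dominated convergence gives $\vartheta(L)\to0$ as $L\to\infty$.

*Third term.* Let $\zeta_i(t)=\zeta(t,x_i(t))$, so that $|\dot\zeta_i|\le C$ a.e. By (4),
$$\int_0^T\mathcal A_N(\zeta)\,dt=\frac1N\sum_i\Big(v_i(0)\cdot\zeta_i(0)+\int_0^Tv_i\cdot\dot\zeta_i\,dt\Big).$$
Write $v_i=(v_i-U(t,x_i))+U(t,x_i)$. By (8), the first part contributes at most $C\varepsilon$ in the limit. After an integration by parts, the second part contributes at most $C_U/L$. The initial term is at most $C/L$.

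Altogether,
$$\limsup_N\Big|\int_0^T\mathcal A_N^{<h}(\psi)\Big|\le C(Lh^{q+1-\beta})^{1/q}+C\vartheta(L)+C\varepsilon+\frac{C_U}L.$$
Let $h\to0$, then $L\to\infty$, then $\varepsilon\to0$. This proves (17) and Theorem 2. ∎
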